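\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathsf P}
\newcommand{\posslp}{\mathrm{PosSLP}}
\newcommand{\cmp}{\mathrm{Cmp}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{On the Computing Power of Semialgebraic Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Equip a constant-free real machine with comparisons and a finite set~$B$ of primitives semialgebraic over the rationals, and consider the Boolean languages that it decides in polynomial time. Mamino proved that this class is contained in $\PP^{\posslp}$. He also proved that it equals $\PP$ or $\PP^{\posslp}$ under three hypotheses: the primitives are continuous, they generate a dense set of numbers, and they include $+$ and~$-$. We determine all the classes that occur. They are exactly the classes $\PP^L$ with $L\in\PP^{\posslp}$, and all of them occur under any two of the three hypotheses. Thus no hypothesis can be dropped unless $\posslp\in\PP$. The third can be weakened, however: a single affine primitive depending on two arguments, such as addition or the arithmetic mean, is enough for the dichotomy.
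\end{abstract}

\section{Introduction}

\noindent
A machine that computes with real numbers at unit cost is specified by its primitive operations. Different choices of primitives can be compared by running the machines on Boolean inputs. For a finite set~$B$ of real functions, let $\PP_B$ be the class of languages decided in polynomial time by machines with primitives~$B$, comparison tests, and no further constants. The field operations give the model of Blum, Shub, and Smale~\cite{BCSS}. Allender, B\"urgisser, Kjeldgaard-Pedersen, and Miltersen~\cite{ABKM} identified its class as $\PP^{\posslp}$, where $\posslp$ asks whether a circuit over $\{0,1,+,-,\times\}$ computes a positive integer.

Mamino~\cite{Mam} asked how $\PP_B$ depends on~$B$ when the primitives are semialgebraic over~$\Q$, and gave two partial answers. The first is the upper bound $\PP_B\subseteq\PP^{\posslp}$. The second is a dichotomy: $\PP_B$ is $\PP$ or $\PP^{\posslp}$, provided that the primitives are continuous, generate a dense set of numbers, and include $+$ and~$-$. He removed the first two hypotheses when the other primitives are constants or unary. He asked whether the third can be weakened or eliminated, and in particular how hard it is to compare two circuits in the absence of subtraction.

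The closest other results that we know of are the following. Tarasov and Vyalyi~\cite{TV} had shown that comparison is equivalent to $\posslp$ for the subtraction-free operations $\{+,\times\}$ and $\{+,x^2/2\}$. Recently Meiburg~\cite{Mei} proved that $\posslp$ is many-one complete for $\PP^{\posslp}$, which turns Mamino's upper bound into a many-one reduction.

In this paper we determine the range of the map $B\mapsto\PP_B$. We show that the upper bound is the only restriction: for every $L\in\PP^{\posslp}$ there is a basis with $\PP_B=\PP^L$. The basis can be chosen to satisfy any two of the three hypotheses, and for instance to have the form $\{1,+,-,f\}$ with $f$ continuous. By Ladner's theorem, the dichotomy fails as soon as one hypothesis is deleted, unless $\posslp\in\PP$. The statement is analogous to the non-dichotomy theorems of Bodirsky and Grohe~\cite{BG} for constraint satisfaction. In the positive direction, we prove the dichotomy with $+$ and $-$ replaced by any one affine function that depends on at least two arguments. So the third hypothesis can be weakened, but not eliminated.

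Let us indicate where the difficulty lies. A basis that decides~$L$ may have to multiply integers of exponential length, but it must not lend this ability to any other computation. We therefore hide the intermediate results under large masks, and let the gates act only on correctly masked inputs. When $+$ and~$-$ are available, a circuit can forge any input of polynomial length, and can try to cancel or alter the longer ones. Most of the work goes into showing that nothing is gained in this way.

Two classical ideas enter. The first is to certify powers by Pell equations and congruences~\cite{Rob}, excluding spurious solutions by a bound on their size, as Adleman and Manders do~\cite{AM}. The second is the gap argument of Cucker, Koiran, and Smale~\cite{CKS} for the sign of a sparse polynomial. For the dichotomy we take from~\cite{Mam} the idea of obtaining products from a second derivative, and combine it with the representation of numbers by differences, as in~\cite{TV}.

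\section{Preliminaries \& Notations}

\noindent
A \emph{basis} is a finite set of functions $\R^n\to\R$, of various arities $n\ge0$, all semialgebraic over~$\Q$. A $B$-circuit has gates from~$B$, and is \emph{closed} if it has no inputs. We write $V(B)$ for the set of values of closed $B$-circuits, and use one symbol for a circuit and its value. A function is \emph{piecewise linear} if its domain is a finite union of semialgebraic sets on each of which it is affine. Every semialgebraic function is $C^3$ on a dense open semialgebraic set, and such a set has finitely many connected components~\cite{vdD}.

\begin{definition}
Given closed $B$-circuits $c$ and $c'$, the problem $\posslp(B)$ asks whether $c>0$, and the problem $\cmp(B)$ asks whether $c>c'$. We put $\PP_B=\PP^{\cmp(B)}$.
\end{definition}

This is the class of the introduction, since a machine can be simulated by keeping a circuit for each of its registers. If $-\in B$, the two problems are equivalent. We use the following results.

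\begin{fact}[\cite{Mam}]\label{f-mam}
For every basis $B$ we have $\posslp(B)\in\PP^{\posslp}$. If $B\supseteq\{+,-\}$ consists of continuous piecewise linear functions and $V(B)$ is dense, then $\posslp(B)\in\PP$.
\end{fact}

\begin{fact}[{\cite[Theorem~17]{Mei}}]\label{f-mei}
Every language in $\PP^{\posslp}$ is polynomial time many-one reducible to $\posslp$.
\end{fact}

\begin{fact}[Baker; see \cite{Tij}]\label{f-baker}
There is a constant $c$ such that $|2^p3^q-1|\ge(2+|p|+|q|)^{-c}$ for all integers $p,q$ not both zero.
\end{fact}

In particular, two numbers $2^p3^q$ with exponents in binary can be compared in polynomial time, by approximating their logarithms.

\begin{fact}[\cite{Lad}]\label{f-ladner}
If $A$ is decidable and $A\notin\PP$, then there is $L\in\PP^A\setminus\PP$ with $A\notin\PP^L$.
\end{fact}

Let $\pos(x)=\min(1,\max(0,x))$. We call a function \emph{plain} if it is computed by a circuit over $\{0,1,+,-,\times,\pos\}$. Plain functions are continuous and semialgebraic over~$\Q$, and they map integers to integers. On integer points, the indicator of any Boolean combination of inequalities between plain functions agrees with a plain function.

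\section{Statement of the Results}

\noindent
Our two theorems are proved in Section~\ref{s-main}, from the propositions of the next four sections.

\begin{theorem}\label{t-range}
For a class of languages $\mathcal C$, the following are equivalent.
\begin{enumerate}
\item $\mathcal C=\PP^L$ for some $L\in\PP^{\posslp}$.
\item $\mathcal C=\PP_B$ for some basis $B$.
\item $\mathcal C=\PP_B$ for a basis $B=\{1,+,-,f\}$ with $f$ continuous.
\item $\mathcal C=\PP_B$ for a basis $B\supseteq\{+,-\}$ with $V(B)$ dense in~$\R$.
\item $\mathcal C=\PP_B$ for a basis $B$ of continuous functions with $V(B)$ dense in~$\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t-dich}
Let $B$ be a basis such that
\begin{enumerate}
\item[(i)] the functions in $B$ are continuous,
\item[(ii)] $V(B)$ is dense in $\R$,
\item[(iii)] $B$ contains an affine function that depends on at least two of its arguments.
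\end{enumerate}
If every function in $B$ is piecewise linear, then $\cmp(B)\in\PP$. Otherwise $\cmp(B)$ and $\posslp$ are polynomial time many-one equivalent.
\end{theorem}

\begin{corollary}\label{c-sharp}
Fix any two of (i), (ii), (iii). The assertion that $\PP_B\in\{\PP,\PP^{\posslp}\}$ for all bases satisfying these two hypotheses is equivalent to $\posslp\in\PP$. The same holds with $\{+,-\}\subseteq B$ in place of (iii).
\end{corollary}

\section{Recovering $\times$ without Subtraction}

\noindent
In this section we prove the hardness part of Theorem~\ref{t-dich}.

\begin{proposition}\label{p-hard}
Let $B$ satisfy (ii) and (iii). Suppose that some $g\in B$ is $C^3$ near a point $x_0$ and has nonzero Hessian at~$x_0$. Then $\posslp$ is polynomial time many-one reducible to $\cmp(B)$.
\end{proposition}

We represent several numbers at once as tiny offsets from a common reference value. The reference value is never cancelled. We only steer it back to an interval on which a fixed function is curved.

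\begin{lemma}\label{l-adders}
There are $\lambda,\eta>0$, $R\ge2\eta$, a unary $B$-circuit~$f$, and finitely many $B$-circuits of the form $\lambda(x+y)+c$, called \emph{adders}, such that
\begin{enumerate}
\item on $[-2\eta,2\eta]$ the function $f$ is $C^3$, $|f|\le R$, and $f''$ has no zero;
\item for all $x,y\in[-R,R]$, some adder takes a value in $[-\eta/2,\eta/2]$ at $(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fixing any further arguments of the affine function in $V(B)$, we get $A(x,y)=\beta x+\gamma y+\delta$ with $\beta\gamma\ne0$. Then $A(A(p,x),A(y,p'))$ equals
\[
\beta\gamma(x+y)+\beta^2p+\gamma^2p'+(\beta+\gamma+1)\delta .
\]
Let $p,p'$ range over $V(B)$, and compose two such circuits, with a constant as second argument of the outer one. This gives $\lambda(x+y)+c$, where $\lambda=(\beta\gamma)^2$, for a dense set of~$c$.

The Hessian form of $g$ at $x_0$ is nonzero at some vector $\mathbf n$ of positive integers. Take $h\ge1$ with $2^h\ge\max_i n_i$. A complete binary tree of depth $h$ of the circuits above, with $n_i$ leaves equal to $t$ and the others constant, computes $\lambda^hn_it+c_i$ for a dense set of~$c_i$. Choose $\mathbf c$ close to~$x_0$, and put $f(t)=g(\lambda^ht\mathbf n+\mathbf c)$. Then 1) holds for suitable $\eta$ and $R$. By compactness, finitely many constants $c$ suffice for~2).
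\end{proof}

Given $2^h\ge2$ closed circuits with values in $[-R,R]$, we can put a complete binary tree of adders on top of them, choosing the adders from the leaves up, so that each adder has its value in $[-\eta,\eta]$. We call this a \emph{centred tree} for the list. As a function of its leaves, it is $\lambda^h$ times their sum, plus a constant.

The choices can be made in polynomial time. They require the values only to within $\eta/4$. All our circuits will consist of two fixed constants, adders, and copies of $f$ applied inside $[-2\eta,2\eta]$. These are finitely many Lipschitz functions, so a linear number of bits of working precision suffices. Each of them can be evaluated to that precision by bisection, using a fixed quantifier-free formula.

\begin{lemma}\label{l-layer}
There is a constant $K$ with the following property. Let $s$ be a power of two, and let $a,x_1,\dots,x_s$ be closed circuits with $|a|\le\eta$ and $u_i:=x_i-a\in[0,\epsilon]$, where $\epsilon\le1/K$. For each $l\le s$ let indices $i,j,k$ be given. By adding $O(s^2)$ gates we obtain $a',x'_1,\dots,x'_s$ with $|a'|\le\eta$ and
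\[
x'_l-a'=\kappa\,(u_i+u_j)\,u_k\,e^{\theta_l},\qquad|\theta_l|\le K\epsilon,
\]
where $0<\kappa\le(2s)^K$ and $\kappa$ does not depend on~$l$.
\end{lemma}
\begin{proof}
Let $T$ be a centred tree for $(a,a,a,a)$, and let $w$ be its value. For a given $l$, put $u=\lambda^2(u_i+u_j)$ and $v=\lambda^2u_k$. Applying $T$ to $(x_i,x_j,a,a)$, $(a,a,x_k,a)$, and $(x_i,x_j,x_k,a)$ gives $w+u$, $w+v$, and $w+u+v$. These lie in $[-2\eta,2\eta]$ if $K$ is large. Form the pairs
\begin{align*}
P_l&=\bigl(f(w),\,f(w+u+v)\bigr),\\
Q_l&=\bigl(f(w+u),\,f(w+v)\bigr),
\end{align*}
and exchange their names if $f''<0$. The sum of $P_l$ exceeds that of $Q_l$ by $|f''(w_l)|uv$, for some $w_l\in[w,w+u+v]$.

Let $a'$ be the value of a centred tree for the list $Q_1,\dots,Q_s$. Its depth is $h=\log_2(2s)$. Let $x'_l$ be the value of the same tree with $P_l$ in place of $Q_l$. The formula holds with $\kappa=\lambda^{h+4}|f''(w)|$, because $\log|f''|$ is Lipschitz.
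\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-hard}]
Carrying each gate as a difference, write the given integer as $P-Q$, where $P$ and $Q$ are circuits over $\{0,1,+,\times\}$. We must compare the distinct integers $2P$ and $2Q+1$. Compute them on $s$ registers, initially $0$ or~$1$, in $n$ rounds of simultaneous assignments $z_l\leftarrow(z_i+z_j)z_k$. This is possible if we keep one register for $0$ and one for~$1$. By padding, $s$ is a power of two, $s\le n$, and $n$ is large. All registers stay at most $M=2^{2^n}$.

Fix $a<x$ in $V(B)$ with $|a|\le\eta$ and $x-a$ sufficiently small. Lemma~\ref{l-layer} with $s=1$ replaces an offset $u>0$ by a positive offset $O(u^2)$. After $n+2$ applications we have an offset $\epsilon_0$ with $0<\epsilon_0\le M^{-4}$. Represent the initial registers by the offsets $0$ and $\epsilon_0$, and apply the lemma once for each round.

By induction, after $t$ rounds the offsets are $\epsilon_tz_le^{\theta}$ with $|\theta|\le\delta_t\le1$, where $\delta_0=0$ and
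\[
\epsilon_{t+1}=\kappa_t\epsilon_t^2\le\epsilon_t,\qquad
\delta_{t+1}=2\delta_t+3KM\epsilon_0 .
\]
Indeed, the recurrence gives $\delta_t\le 3K2^nM^{-3}<1/(10M)$ for $t\le n$. Such errors preserve the order of distinct integers in $[0,M]$. Hence the circuits representing $2P$ and $2Q+1$ compare as these integers do.
\end{proof}

\section{Languages as Cellular Automata}

\noindent
From here to the end of Section~\ref{s-noadd} we fix $L\in\PP^{\posslp}$. We first put a decision procedure for $L$ in a form that finitely many gates can apply.

\begin{definition}[seed]
A \emph{seed} for an integer $x\ge1$ is either the number $-x$, or a real $z\in[2^x,2^{x+1})$ whose distance from each power of two is $0$ or at least~$1$.
\end{definition}

\begin{lemma}\label{l-ca}
There are $r\ge1$, a plain map $\Phi\colon\R^{3r}\to\R^r$ with $\Phi(0)=0$, and a vector $\sigma(z)\in\R^r$ whose coordinates are $0$, $1$, or the variable $z$, with the following properties. Define $s_z(0,0)=\sigma(z)$, $s_z(0,i)=0$ for $i\in\Z\setminus\{0\}$, and
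\[
s_z(t{+}1,i)=\Phi\bigl(s_z(t,i{-}1),s_z(t,i),s_z(t,i{+}1)\bigr).
\]
Let $\chi_z(t)$ be the first coordinate of $s_z(t,0)$.
\begin{enumerate}
\item If $z$ is a seed for $x$, every coordinate of every $s_z(t,i)$ has absolute value at most $4^x$.
\item In that case $\chi_z(t)\in\{0,1\}$. It can be computed in polynomial time with oracle $L$ from the sign of $z$ and the binary expansions of $x$ and~$t$.
\item From a word $w$ one can compute in polynomial time an $x$ exceeding any fixed constant, and a $t\le x$ polynomially bounded in $|w|$, such that for every seed $z$ for $x$ we have $\chi_z(t)=1$ if and only if $w\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $w$ one can compute a closed plain circuit $c_w$ whose value is $1$ if $w\in L$ and $0$ otherwise. The construction is standard (compare \cite{Mam,Mei}). Unroll the oracle machine into a Boolean circuit. Replace each oracle gate by a circuit that evaluates the queried program, selecting operands by $0/1$ multipliers, and then applies~$\pos$.

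Consider a one-tape Turing machine in which each cell also holds a real number, and the head carries finitely many real accumulators. It can copy numbers, apply $0,1,+,-,\times,\pos$ to accumulators, and branch on an accumulator holding $0$ or~$1$. It starts at cell $0$, which contains a seed~$z$.

The machine first finds the binary expansion of $x$. It tells the two kinds of seed apart by $\pos(z)$. For $z=-x$ it uses binary search. For $z>0$ it squares $2$ repeatedly until $z$ is exceeded, and then searches among products of these squares. Here $\pos(2^n-z)$ is $1$ if $n>x$ and $0$ otherwise.

Next, if the expansion is $1w10^j$ and $c_w$ has at most $j$ gates, the machine evaluates $c_w$, without branching on any real number. Otherwise its result is~$0$. Finally it writes the result into a special register of cell~$0$, which was $0$ until then, and halts.

No number in this computation exceeds $4^x$ in absolute value. The discrete part of the run depends only on $x$ and the sign of~$z$, and can be simulated in time polynomial in $\log x$. In particular the halting time can be computed.

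Encode a cell by a vector consisting of its special register, its real number, the indicators of the nonblank symbols and of the head states, and the accumulators, which are zero if the head is elsewhere. One step is then a plain map~$\Phi$, and 1) and 2) follow. For 3), let $j$ be the size of $c_w$ plus a large constant, and let $t$ be the larger of the two halting times.
\end{proof}

\section{Bases Containing $+$ and $-$}\label{s-int}

\noindent
The goal of this section is the following statement.

\begin{proposition}\label{p-int}
There is a plain function $f$ such that $B=\{1,+,-,f\}$ satisfies $\PP_B=\PP^L$. There is also a basis $B^*=\{1,\sqrt[3]2,+,-,f^*\}$ with $\PP_{B^*}=\PP^L$.
\end{proposition}

We define $f$ and show in Lemma~\ref{l-complete} that it can run the automaton. For the converse, we show that the signs of the numbers occurring in a circuit can be found without knowing the hidden values (Lemma~\ref{l-sign}), and that these values cannot be altered (Lemma~\ref{l-rigid}). We then simulate an arbitrary circuit gate by gate.

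\subsection{The basis}

Put $a=10^6r$, $d=a^2-1$, $\alpha=a+\sqrt d$, and $\OO=\Z[\sqrt d]$. Note that $\alpha>4^{10}$. Conjugation is denoted by a bar, so $\bar\alpha=\alpha^{-1}$. A circuit carries an element $p+q\sqrt d$ of $\OO$ as its two \emph{coordinates} $p$ and $q$. Equations and inequalities in $\OO$ are Boolean combinations of integer polynomial conditions on coordinates.

A \emph{monomial} is a number $\alpha^E=p_E+q_E\sqrt d$ with $E\ge0$. By the theory of Pell's equation, the monomials are exactly the integer solutions of
\[
p^2-dq^2=1,\qquad p>0,\quad q\ge0 .
\]
We have $p_E=(\alpha^E+\alpha^{-E})/2$ and $ap_E\le p_{E+1}\le2ap_E$. The integers $p_1,p_2,\dots$ are called \emph{levels}. The \emph{periods} of a level $N$ are $N$ and $N+1$.

For $F\ge1$ and $k\ge0$ let
\[
R(F,k)=\sum_{0\le j<k}(k-1-j)\,\alpha^{jF}.
\]
With $\xi=\alpha^F$ we have
\begin{equation}\label{e-ray}
\xi^k=1+k(\xi-1)+R(F,k)(\xi-1)^2 .
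\end{equation}
Let $\Pow(\xi,k,\eta)$ be the condition that $\xi>1$ and $\eta$ are monomials, $k\ge0$, $k^{10}\le\xi$, and
\[
\eta=1+k(\xi-1)+\rho(\xi-1)^2 .
\]
Here $\rho\in\OO$ is a \emph{witness}. Whenever a gate checks a condition, the witnesses are additional inputs of that gate.

\begin{lemma}\label{l-pow}
If $\Pow(\alpha^F,k,\alpha^E)$ holds and $E<2^F$, then $E=kF$ and $\rho=R(F,k)$.
\end{lemma}
\begin{proof}
Let $\xi=\alpha^F$, and write $E=jF+e$ with $0\le e<F$. Then $\xi-1$ divides $\alpha^e-1$ in~$\OO$. The absolute norm of $\alpha^e-1$ is $\alpha^e+\alpha^{-e}-2$, which increases strictly with~$e$. Hence $e=0$. By~\eqref{e-ray}, $\xi-1$ divides $j-k$. If $j\ne k$, taking norms gives $|j-k|\ge\sqrt{\xi-2}>k$. Then $E\ge j\ge\sqrt{\xi-2}\ge2^F$, contrary to the hypothesis.
\end{proof}

Let $\Log(\mu,N,\xi)$ be the condition that $\xi$ is a monomial, that $N>1$ and $N^2-dq^2=1$, and that
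\[
\Pow(\mu,N,\eta)\quad\text{and}\quad\Pow(\alpha\mu,N,\xi\eta),
\]
where $q$ and $\eta$ are witnesses. It implies that $N$ is a level. If Lemma~\ref{l-pow} applies to both parts, it also implies $\xi=\alpha^N$.

An \emph{address} of level $N$ is a tuple of integers $(x,t,i,\ell)$ with $1\le x\le N$, $0\le t\le N$, $|i|\le N$, and $1\le\ell\le r$. The polynomial
\[
e=\Bigl(\bigl((x{-}1)(N{+}1)+t\bigr)(2N{+}1)+i+N\Bigr)r+\ell-1
\]
maps these addresses injectively into $[0,N^5)$. Put $k=N(N^5+e)$, so that $k<2N^6$. For $h=0,1,2$ let $b_h=(3k+hN)N$. The address has three \emph{slots} $[b_h,b_h+N^2)$, with \emph{masks}
\[
\omega_h=\sum_{0\le j<N}\alpha^{b_h+jN}.
\]
The slots of level $N$ lie in $[3N^7,6N^7)$, and all slots, of all levels, are disjoint. Let $w_h=\omega_h+\bar\omega_h\in\Z$.

\begin{definition}[record]
For $v\in\Z$ with $v^{10}\le\alpha^N$, the \emph{record} of $v$ at an address of level $N$ is the pair
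\[
(y,z)=(w_1+v,\;w_2+vw_0+v^2).
\]
We assign slot $1$ and its mask to $y$, and slot $2$ and its mask to~$z$. The record at $(x,t,i,\ell)$ is \emph{genuine} if $v=s_{-x}(t,i)_\ell$.
\end{definition}

Every address has a genuine record, by Lemma~\ref{l-ca} and $4^{10x}\le\alpha^N$.

We now list the gates. Each has a \emph{guard}, and outputs $0$ if the guard fails. An output with two integer entries stands for two gates.

\smallskip\noindent\emph{Product.} The guard says that $\xi$ and $\eta$ are monomials. The output is $\xi\eta$.

\smallskip\noindent\emph{Extend.} The guard consists of
\begin{gather*}
\Log(\mu,M,\mu),\quad\Log(\mu,N,\xi),\quad\mu\le\xi\le\mu^{2a},\\
\zeta\in\{\xi,\alpha\xi\},\quad k_1+k_2\le2N^6,\\
\Pow(\zeta,k_1,\eta_1),\quad\Pow(\zeta,k_2,\eta_2).
\end{gather*}
If $\rho_1,\rho_2$ are the last two witnesses, the output is
\begin{multline*}
k_1k_2+\rho_1\eta_2+\rho_2\bigl(1+k_1(\zeta-1)\bigr)\\
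=\frac{\eta_1\eta_2-1-(k_1+k_2)(\zeta-1)}{(\zeta-1)^2}.
\end{multline*}

The guards of the remaining gates contain $\Log(\xi,N,\xi)$. Let $\eta,\rho$ be the witnesses in its first $\Pow$ condition. For every address mentioned, the guard also contains the inequalities defining an address, and $\Pow(\xi,k,\nu)$ with $k$ as above and a new witness~$\nu$. These gates read the definition of a record with $\xi$ in place of $\alpha^N$, and with
\begin{equation}\label{e-mask}
\bigl(N+\rho(\xi-1)\bigr)\,\nu^3\eta^h
\end{equation}
in place of $\omega_h$. When Lemma~\ref{l-pow} applies throughout, the two readings agree.

\smallskip\noindent\emph{Start}, one for each $\ell$. The output is the record of $s_{-x}(0,i)_\ell$ at $(x,0,i,\ell)$.

\smallskip\noindent\emph{Step}, one for each $\ell$. The guard says that $3r$ input pairs are records at the addresses $(x,t,i',\ell')$ with $|i'-i|\le1$, and that the vector $\mathbf v$ of their contents satisfies $\Phi_\ell(\mathbf v)^{10}\le\xi$. The output is the record of $\Phi_\ell(\mathbf v)$ at $(x,t+1,i,\ell)$.

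\smallskip\noindent\emph{Read.} The guard says that an input pair is the record of some $v$ at $(x,t,0,1)$. The output is~$v$.

\smallskip
The content of a record is not an input. The gate recovers it as $v=y-w_1$. On integer inputs, all these gates agree with plain functions $f_1,\dots,f_n$. We combine them into
\[
f(j,\mathbf x)=\sum_{i=1}^n\bigl(1-\pos((j-i)^2)\bigr)f_i(\mathbf x),
\]
and put $B=\{1,+,-,f\}$. Thus $V(B)=\Z$.

\begin{lemma}\label{l-complete}
$L$ is polynomial time many-one reducible to $\posslp(B)$.
\end{lemma}
\begin{proof}
Integers given in binary are built with $1,+,-$. Monomials with exponents given in binary are built with Product.

Let $M<N$ be consecutive levels, and suppose that we have $R(F,k)$ for $F\in\{M,M+1\}$ and $k\in\{M,N\}$. These are the witnesses needed for the two $\Log$ conditions of Extend, with $\mu=\alpha^M$ and $\xi=\alpha^N$. Starting from $R(F,0)=R(F,1)=0$, we then obtain any $R(F,k)$ with $F\in\{N,N+1\}$ and $k\le2N^6$, by $O(\log N)$ applications of Extend. This includes the four witnesses needed at the next level. The first four witnesses are constants. Hence any witness of level $N$ has a circuit constructible in time polynomial in $\log N$.

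Given $w$, take $x>a$ and $t$ from Lemma~\ref{l-ca}, and let $N$ be the least level with $N\ge x$. Start and Step give the genuine records at all $(x,t',i,\ell)$ with $t'+|i|\le t$. Read then gives $\chi_{-x}(t)$.
\end{proof}

\subsection{Signs}

Consider a finite sum $Y=\sum_{E\in\Z}d_E\alpha^E$ with \emph{digits} $d_E\in\OO$. Suppose that $|d_E|,|\bar d_E|\le H$, and let $D$ be an integer with $\alpha^D\ge8H^2$. An exponent $e$ is \emph{isolated} if $d_e\ne0$, and $d_E=0$ whenever $0<|E-e|\le D$.

\begin{lemma}\label{l-gap}
If $e$ is isolated, then $|Y|\ge\alpha^e/(4H)$. The sign of $Y$ can be found by scanning the nonzero digits downwards, with a running sum of $O(D)$ bits, and the scan stops at the first isolated exponent at the latest.
\end{lemma}
\begin{proof}
Let $Y_E$ be the sum of the terms with exponent at least~$E$. The element $y=\alpha^{-E}Y_E\in\OO$ has $|\bar y|\le2H$. As its norm is an integer, $Y_E\ne0$ implies $|Y_E|\ge\alpha^E/(2H)$. If moreover the next $D$ digits vanish, then
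\[
|Y-Y_E|\le2H\alpha^{E-D}\le\alpha^E/(4H).
\]
In that case $Y$ has the sign of $Y_E$, and $|Y|\ge\alpha^E/(4H)$. This applies to an isolated~$e$. Otherwise we would have $Y_e=0$, and $Y_{e+D+1}=-d_e\alpha^e$ would be nonzero and too small.

During the scan we maintain $y$. We stop and report its sign if $|y|>2H$, or if $y\ne0$ and the next $D$ digits vanish. If $y=0$, we jump to the next nonzero digit, and report $0$ if there is none.
\end{proof}

Now fix a closed $B$-circuit with $m$ gates. We may assume that $m$ is large. Implied constants depend only on~$B$. Since $f$ has polynomial growth, there is a constant $C$ such that every monomial whose coordinates occur in the circuit has exponent less than $2^{Cm}$.

Let $\Theta$ be the least level with $\Theta\ge m^3$, so that $\Theta=O(m^3)$. A level is \emph{high} if it exceeds~$\Theta$. All levels considered below have $O(m)$ bits. An \emph{atom} is a number of one of the following kinds.
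\begin{enumerate}
\item[(A)] A sum of $O(1)$ terms $c\alpha^E$, where $c\in\Q(\alpha)$ and $E\in\Z$ have $O(m)$ bits.
\item[(B)] An integer of absolute value at most $\alpha^{7\Theta^7}$, given in binary.
\item[(C)] A coordinate of $R(F,k)$, where $F$ is a period of a high level $N$ and $k\le2N^6$, given by $F$ and~$k$.
\item[(D)] An entry of a genuine record of high level, given by its level and address only.
\end{enumerate}
A \emph{combination} is a sum of $O(m)$ atoms with integer coefficients of $O(m)$ bits. We collect equal atoms of kind (D), and discard those with coefficient zero. The \emph{visible part} $X^\circ$ of a combination $X$ is obtained by replacing each atom of kind (D) by its mask.

We expand $X^\circ$ in powers of $\alpha$ as follows. An atom of kind (B) is written greedily as $\pm\sum c_Ep_E$ with $0\le c_E\le2a$. This gives exponents of absolute value at most $7\Theta^7+1$. The coordinates of $R=R(F,k)$ are $(R+\bar R)/2$ and $(R-\bar R)/(2\sqrt d)$. Their exponents are multiples $jF$, and their coefficients are piecewise affine in~$j$, with $O(1)$ pieces. The same is true of masks. After multiplication by a common denominator $\Delta=2^{O(m^2)}$, all digits of $X^\circ$ lie in $\OO$, and they and their conjugates are bounded by $2^{O(m^2)}$.

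We will use the following estimate, which follows from $p_{E+1}\ge ap_E$. If $F$ is a period of some level, and $F'$ ranges over the periods of all larger levels, then
\begin{equation}\label{e-thin}
\sum F/F'\le1/100 .
\end{equation}

\begin{lemma}\label{l-slot}
Let $S=[b,b+N^2)$ be a slot of a high level $N$, with mask $\omega$. Let $X$ be a combination with no atom of kind (D) in a slot above~$S$. Then $|X-X^\circ|\le\alpha^{b+N}$.

Let $c$ be the coefficient in $X$ of the atom with mask $\omega$, or $0$ if there is none. If $\delta\ne c$ is an integer and $|\delta|\le2\alpha^{N/10}$, then $|X^\circ-\delta\omega|\ge\alpha^{b+N^2/3}$.
\end{lemma}
\begin{proof}
An atom of kind (D) in $X$ differs from its mask by $\bar\omega_1+v$ or by $\bar\omega_2+vw_0+v^2$. Here $0<\bar\omega_h<1$ and $|v|\le\alpha^{N/10}$, and in the second case $w_0\le\alpha^b$. Since $N>m^3$, the first bound follows.

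For the second, apply Lemma~\ref{l-gap} to $\Delta(X^\circ-\delta\omega)$, with $H=\alpha^{N/9}$ and $D=\lfloor N/3\rfloor$. The mask $\omega$ contributes $\Delta(c-\delta)\ne0$ at each of the $N$ multiples of $N$ in~$S$. Atoms of kind (B), and atoms of kind (C) of level at most $N$, have all their exponents below $3N^7\le b$. So the other contributions in $S$ come from $O(m)$ terms of kind (A), and from multiples of $O(m)$ periods of larger levels. By~\eqref{e-thin} they occupy at most $N/100+O(m)$ exponents. Each of these is within $D$ of at most one multiple of~$N$. Therefore some multiple $e$ of $N$ in the upper half of $S$ is isolated, and
\[
|X^\circ-\delta\omega|\ge\alpha^e/(4H\Delta)\ge\alpha^{b+N^2/3}.\qedhere
\]
\end{proof}

Taking $\delta=0$ gives the following consequence.

\smallskip\noindent$(\star)$ \emph{If $X$ contains atoms of kind (D), and the highest of their slots starts at $b$, then $|X|\ge\alpha^b$ and $X$ has the sign of~$X^\circ$.}

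\begin{lemma}\label{l-sign}
The sign of a combination can be computed in time polynomial in $m$, with no oracle.
\end{lemma}
\begin{proof}
By $(\star)$ it suffices to scan $\Delta X^\circ$ as in Lemma~\ref{l-gap}. We can take $D=O(m^2)$, so that $2D+1\le\Theta/100$. Call the exponents coming from kinds (A) and (B) \emph{exceptional}. Their number $n_0$ is polynomial in~$m$.

Cut the range of exponents into $O(m)$ intervals such that, on each of them and for each period $F$, the total contribution of the masks and atoms of kind (C) of period $F$ at $jF$ is an affine function of~$j$. Call $F$ \emph{active} in an interval if this function is not identically zero. To find the nonzero digits, it suffices to visit the exceptional exponents and the multiples of active periods.

Let $F$ be the least active period in an interval, and put $J=2n_0+\Theta$. Suppose that the interval contains at least $J$ multiples of $F$. We claim that one of the highest $J$ is isolated.

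The exceptional exponents spoil at most $n_0$ of them. The ends of the interval and the zero of the affine function spoil at most three. Since $jF\equiv-j\pmod{F+1}$, the period $F+1$ spoils at most $(2D+1)(J/F+1)$. By~\eqref{e-thin}, the periods of larger levels spoil at most $J/100+O(m)$. The total is less than $J$, which proves the claim.

Every active period is at least $F$. So the scan either stops or leaves the interval after visiting $O(mJ)$ exponents.
\end{proof}

\begin{lemma}\label{l-rigid}
If $(y,z)$ is a record at an address of high level, and $z$ is a combination, then the record is genuine.
\end{lemma}
\begin{proof}
Let $v$ be its content. Let $(y^*,z^*)$ be the genuine record at that address, with content $v^*$. Put $\delta=v-v^*$, and consider the combination
\[
X=z-z^*=\delta w_0+v^2-v^{*2}.
\]
Let $[b,b+N^2)$ be slot $0$ of the address. Then $|\delta|\le2\alpha^{N/10}$ and $w_0\le2\alpha^{b+N^2-N}$, so $|X|<\alpha^{b+N^2}$. By $(\star)$, no atom of kind (D) in $X$ lies above this slot. No atom has mask $\omega_0$. If $\delta\ne0$, Lemma~\ref{l-slot} gives $|X^\circ-\delta\omega_0|\ge\alpha^{b+N^2/3}$. But
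\[
X^\circ-\delta\omega_0=(X^\circ-X)+\delta\bar\omega_0+v^2-v^{*2}
\]
has absolute value at most $2\alpha^{b+N}$, by the same lemma. Hence $\delta=0$.
\end{proof}

\subsection{The simulation}

\begin{proof}[Proof of Proposition~\ref{p-int}]
By Lemma~\ref{l-complete}, the first assertion follows if $\posslp(B)\in\PP^L$. We process the circuit in evaluation order, and represent the output of each $f$ gate by a single atom. Every value is then a combination of $1$ and earlier outputs, with coefficients of absolute value at most $2^m$. Lemma~\ref{l-sign} gives the final sign.

Consider an $f$ gate. By Lemma~\ref{l-sign} we can compare its inputs with any combinations. We can thus decide which $f_i$ is selected, if any. By binary search on $E<2^{Cm}$, we can decide whether a pair of inputs is a monomial, and find its exponent. This settles Product, whose output is of kind~(A).

For the other gates, we first check all conditions that involve only monomials. Let $F$ be the exponent of $\mu$ in the case of Extend, and of $\xi$ otherwise. The first argument of every $\Pow$ in the guard has its exponent between $F$ and $2aF+1$. Call the inputs $M,N,q,k_1,k_2,x,t,i$ \emph{numerals}. If the guard holds, they have $O(m)$ bits. For $F<Cm$ this follows from the inequalities in the guard, and for $F\ge Cm$ it follows from Lemma~\ref{l-pow}. So binary search either finds the numerals or shows that the guard fails. We check the conditions on them, and distinguish two cases.

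\emph{Case $F<Cm$.} Each witness $\rho$ must equal an expression $(\eta-1-k(\xi-1))/(\xi-1)^2$ in which $\xi$ has exponent $O(m)$. The coordinates of this expression are of kind (A), so we can test the equality. The output of Extend is of kind (A) for the same reason, and so are the numbers $w_h$ obtained from~\eqref{e-mask}. The content $y-w_1$ of an input record must be an integer of $O(m)$ bits. We find it by binary search, and test the second entry. The output is of kind~(A).

\emph{Case $F\ge Cm$.} Lemma~\ref{l-pow} applies to every $\Pow$ in the guard. For the second part of a $\Log$, note that $\xi\eta$ has exponent less than $2^{F+1}$. We check that the exponents are those given by the lemma. Each $\rho$ must then be a specified $R(F',k)$, where $F'$ is a period of a level $N'$ and $k\le2N'^6$. For $\Log(\mu,N,\xi)$ in Extend, this uses $N\le2aM$. The coordinates of such a number are of kind (B) or (C), so we can test the equality. The output of Extend has the same form.

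It remains to treat Start, Step, and Read in this case. If $N\le\Theta$, all entries of records of level $N$ are of kind~(B). We find the inputs by binary search, or see that they are too large, and we evaluate the gate directly. Its output is of kind~(B).

If $N$ is high, then by Lemma~\ref{l-rigid} an input pair is a record at the required address if and only if it equals the genuine one. Lemma~\ref{l-sign} tests this. For genuine inputs the bound on $\Phi_\ell(\mathbf v)$ holds automatically. The outputs of Start and Step are then genuine, hence of kind~(D). The output of Read is $\chi_{-x}(t)$, which we compute with the oracle. This completes the simulation.

For the second assertion let $\theta=\sqrt[3]2$. Give each $f_i$ one more input $u$, and add to its guard the equation saying that $u$ is the sum of the squares of its numerals. Define $f^*$ by cases, reading the guards as conditions on real coordinates: it returns the output of $f_i$ if $j=i$ and the guard holds, and $0$ otherwise. Lemma~\ref{l-complete} remains valid for $B^*$.

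We claim that if a guard holds for inputs in $\Z+\Z\theta$, then the inputs that it uses are integers. We look at coefficients of $\theta^2$, using the linear independence of $1,\theta,\theta^2$ over $\Q$. The equation for $u$ shows that the numerals are integers. If $p$ and $q$ have $\theta$-coefficients $p'$ and $q'$, then $p^2-dq^2=1$ gives $p'^2=dq'^2$, so $p'=q'=0$. Hence the monomials have integer coordinates. The coordinates of each $\rho$ now solve a nonsingular linear system over~$\Z$, so they are rational, and therefore integers. Finally, for a record we have $v=y-w_1\in\Z+\Z\theta$ and $v^2=z-w_2-vw_0\in\Z+\Z\theta$. This forces $v\in\Z$, and proves the claim.

Consequently all outputs of $f^*$ in a closed circuit are integers. Every value has the form $X+b\theta$, where $X$ is an integer given as a combination, and $b$ is a known integer with $|b|\le2^m$. If a gate uses an input with $b\ne0$, its output is~$0$. Otherwise we proceed as before, testing also the equation for~$u$. At the end, $X+b\theta>0$ if and only if $X>\lfloor-b\theta\rfloor$.
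\end{proof}

\section{Bases without Addition}\label{s-noadd}

\begin{proposition}\label{p-noadd}
There is a basis $B$ of continuous functions with $V(B)$ dense in $\R$ and $\PP_B=\PP^L$.
\end{proposition}

Without addition, simpler masks suffice. The new difficulty is that a continuous guard can be partly satisfied, and by density this does happen. We arrange that it happens only for numbers of polynomial magnitude, and only along chains of logarithmic length.

Write $\hat x=\max(x,1)$. The basis contains the constant $1$, the \emph{ladder} gates
\[
2\hat x,\qquad8\hat x^2,\qquad\max\bigl(1,\min(x,8)/3\bigr),
\]
and the \emph{filler} gate $2-\hat x^{20}$. On $[1,3)$ the ladder gates can multiply by $2$ modulo powers of~$3$. In logarithmic scale this is an irrational rotation, so its orbit is dense in $[1,3)$. Doubling gives density in $[1,\infty)$, and the filler gives density in $(-\infty,1]$.

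Fix a power of two $A_0\ge100r$. In this section an \emph{address} is a tuple $(A,T,I,\ell)$ with $A\ge A_0$, $1\le T\le2A$, $1\le I\le4A^2$, and $\ell\in\{1,\dots,r\}$. With $U=AT$, its \emph{mask} is
\begin{equation}\label{e-M}
M=U^{20}+AU^{15}+IU^{10}+\ell U^5 .
\end{equation}
The \emph{record} of $v\in[-A^2,3A^2]$ at this address is the number $-M-v$. It lies in $[-2U^{20},-U^{20}]$. We call it \emph{dead} if $v=3A^2$. A number $y$ is \emph{near} the address if $|y+M|<A^2+1$.

The remaining gates convert their first three arguments to
\[
A=\max(x_1,A_0),\ \ T=\min(\hat x_2,A),\ \ I=\min(\hat x_3,A^2).
\]

\smallskip\noindent\emph{Start}, one for each $\ell$, outputs the record at $(A,1,I,\ell)$ of $(1-\pos|I-A|)\,\sigma(A)_\ell$.

\smallskip\noindent\emph{Step}, one for each $\ell$, has further inputs $y_{j,\ell'}$ for $j=0,1,2$ and $\ell'\le r$. It computes
\begin{align*}
v_{j,\ell'}&=-y_{j,\ell'}-M(A,T,2^jI,\ell'),\\
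\lambda&=\pos\bigl(\max|v_{j,\ell'}|-A^2\bigr).
\end{align*}
Let $\phi$ be the point of $[-A^2,A^2]$ nearest to $\Phi_\ell(\mathbf v)$. The output is the record of $(1-\lambda)\phi+3\lambda A^2$ at $(A,2T,2I,\ell)$.

\smallskip\noindent\emph{Read} has a further input $y$. It computes $v=-y-M(A,T,A,1)$, and outputs $1-\pos|v-1|$.

\smallskip
All these gates are continuous, and piecewise polynomial over~$\Q$. Step outputs a dead record unless each further input is near its address. Read outputs $0$ unless its further input is near its address. Only the ladder gates take values above~$1$.

Fix a closed circuit with $m$ gates. Its ladder values are numbers $\xi=2^p3^{-q}\ge1$, with exponents of $O(m)$ bits. A value below $8$ comes from $1$ or $8/3$ by a chain with no squaring, so it has $q\le m$. By induction over the gates, every ladder value has $0\le q\le m\log_2(2\xi)$.

Call $\xi=2^p3^{-q}\ge1$ a \emph{rung} if $0\le q\le2m\log_2(2\xi)$. The numbers $A,T,I,U$ of every address used by the circuit are rungs. By Fact~\ref{f-baker}, there is $\Theta\ge A_0$, polynomial in $m$, such that for all $U\ge\Theta$ and all rungs $\xi<\xi'\le U^3$,
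\begin{equation}\label{e-sep}
\xi'/\xi\ge1+U^{-1/4}.
\end{equation}
Indeed, the exponents of $\xi'/\xi$ are $O(m\log U)$. In particular, a rung that is at least $\Theta$ has distance at least $1$ from every other rung.

Give an address, and the records at it, the \emph{label} $(U,A,I,\ell)$. Give the filler value $2-\xi^{20}$ the label $(\xi,0,0,0)$, so that~\eqref{e-M} assigns it the mask $\xi^{20}$. An address or record is \emph{high} if $A\ge\Theta$, and a filler value is high if $\xi\ge\Theta$. The others are \emph{low}.

\begin{lemma}\label{l-labels}
Consider two distinct labels used by the circuit, one of them high. Let $U$ be the larger of their first entries. Then their masks differ by at least $U^4$, and are ordered as the labels are ordered lexicographically.
\end{lemma}
\begin{proof}
We have $U\ge\Theta$. According as the labels first differ in position $1$, $2$, $3$, or $4$, that position contributes at least $U^{19}$, $U^{14}$, $U^9$, or $U^5$ to the difference, by~\eqref{e-sep}. The later positions contribute at most $3U^{16}$, $5U^{12}$, $U^6$, or $0$, respectively.
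\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-noadd}]
The ladder builds $2^n$ with $O(\log n)$ gates. Given $w$, take $x\ge\log_2A_0$ and $t$ from Lemma~\ref{l-ca}, and put $A=2^x$. Start and Step give the records of $s_A(t',i)_\ell$ at $(A,2^{t'},2^iA,\ell)$ for $t'+|i|\le t$. Read then gives $\chi_A(t)$, which we compare with~$1$. Hence $L\in\PP_B$.

Conversely, we evaluate a circuit with oracle~$L$. We store ladder values by their exponents, and high filler values by their labels. For a high record we store its label and whether it is dead. All other values are stored as rational numbers in binary. The conversions to $A,T,I$ are computed using Fact~\ref{f-baker}.

Consider a gate with $A\ge\Theta$. By~\eqref{e-sep}, $A$ is a seed for $x=\lfloor\log_2A\rfloor$, which we find by binary search. We maintain the following invariant. A high record that is not dead has $T=2^t$ for an integer~$t$. Its content is $s_A(t,i)_\ell$ if $I=2^iA$ for an integer $i$, and is $0$ otherwise.

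Start respects the invariant, because $|I-A|$ is $0$ or at least~$1$. By Lemma~\ref{l-labels}, a value near a high address must be a record at that very address. Such a record is either dead, or has content of absolute value at most $4^x\le A^2$. So $\lambda\in\{0,1\}$ in Step, and the stored data tell us which. If $\lambda=0$, the invariant follows from the recurrence for $s_A$ and from $\Phi(0)=0$. Likewise Read outputs $0$ or $\chi_A(t)$, and we obtain the latter with the oracle.

Now consider a gate with $A<\Theta$. The numbers $A,T,I$ have $O(m\log\Theta)$ bits. Nonnegative values are not near any address, and by Lemma~\ref{l-labels} high values are not near a low one. So either the output is a dead record or $0$, or all further inputs are stored in binary and we evaluate the gate exactly.

We must bound the lengths of these rationals. A gate multiplies lengths by at most a constant. Low filler values, and low records that are dead or come from Start, have length $O(m\log\Theta)$. Any other low record comes from a Step gate whose inputs are near their addresses. These inputs have absolute value at most $2U^{20}$, whereas the output has absolute value at least $(2U)^{20}$. Low records are bounded by $\Theta^{O(1)}$, so a chain of such gates has length $O(\log\Theta)$. All lengths are therefore polynomial in~$m$.

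Finally, we can compare any two stored values. Ladder values are at least $1$, all others are at most $1$, and high values are negative. Two ladder values are compared by Fact~\ref{f-baker}, and two rationals in binary directly. A high value is compared with a value of different label by Lemma~\ref{l-labels}. Two high values with the same label are equal, unless exactly one is dead, and then the dead one is smaller. Thus $\cmp(B)\in\PP^L$.
\end{proof}

\section{Proof of the Main Results}\label{s-main}

\begin{proof}[Proof of Theorem~\ref{t-range}]
Each of 3), 4), 5) implies 2). The problem $\cmp(B)$ reduces to $\posslp(B\cup\{-\})$, so 2) implies 1) by Fact~\ref{f-mam}. Proposition~\ref{p-int} shows that 1) implies 3) and 4), since $\Z+\Z\sqrt[3]2$ is dense. Proposition~\ref{p-noadd} shows that 1) implies~5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-dich}]
If all functions in $B$ are piecewise linear, apply Fact~\ref{f-mam} to $B\cup\{+,-\}$.

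Otherwise take $g\in B$ that is not piecewise linear. It is $C^3$ on a dense open semialgebraic set. If its Hessian vanished there, $g$ would be affine on each of the finitely many components. By continuity it would be affine on their closures, which cover the domain. Hence the Hessian is nonzero somewhere, and Proposition~\ref{p-hard} applies. The opposite reduction follows from Facts~\ref{f-mam} and~\ref{f-mei}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-sharp}]
If $\posslp\in\PP$, then $\PP_B=\PP$ for every basis. Otherwise Fact~\ref{f-ladner} gives $L$ with $\PP\subsetneq\PP^L\subsetneq\PP^{\posslp}$. Items 3), 4), 5) of Theorem~\ref{t-range} realize $\PP^L$ under each pair of hypotheses.
\end{proof}

\section{Addenda}

\noindent
We close with some examples, and with the limits of our results.

Theorem~\ref{t-range} applies to familiar problems as well as to those obtained by diagonalization. Comparing sums of square roots, and testing whether an arithmetic circuit is zero, both lie in $\PP^{\posslp}$~\cite{ABKM}. Each of them is therefore polynomial time Turing equivalent to $\posslp(1,+,-,f)$ for some continuous piecewise polynomial~$f$.

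Theorem~\ref{t-dich} shows, for instance, that comparing circuits over
\[
\{1,\ -\sqrt2,\ +,\ \sqrt{1+x^2}\}
\]
is many-one equivalent to $\posslp$. Fact~\ref{f-mei} is used only to make the upper bound in that theorem many-one. None of our statements about the classes $\PP_B$ depends on it.

Theorem~\ref{t-dich} concerns the comparison of two circuits, which is the problem that governs machines with comparison tests. Without subtraction, comparing one circuit with $0$ might be easier, and we make no claim about it.

The function $f$ of Section~\ref{s-int} has many arguments. When the primitives other than $+$ and $-$ have at most one argument, a dichotomy holds without continuity or density~\cite{Mam}. We do not know the least arity at which intermediate classes can appear. The question, also raised in~\cite{Mam}, of the power of transcendental primitives is not addressed here.

\end{document}
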